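\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cont}{2^{\aleph_{0}}}
\newcommand{\Schutz}{Sch\"{u}tzenberger}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scJ}{\mathscr{J}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

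\title{Analytic permutation groups and the Sch\"{u}tzenberger groups
  of endomorphisms of the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords:} random graph, endomorphism monoid,
  \Schutz\ group, analytic subgroup, algebraically closed structure,
  generic partial order}
\footnotetext{\emph{MSC:} 20M20, 20B27, 05C25, 03E15, 03C50}}

\begin{abstract}
  We determine the \Schutz\ groups of the endomorphism monoid of the
  countable universal graph~$R$: up to isomorphism, they are exactly
  the analytic subgroups of the infinite symmetric group, and each of
  them occurs in $\cont$ non-regular $\scD$-classes.  Dolinka, Gray,
  McPhee, Mitchell and Quick had realised the closed subgroups.  The
  full class contains $\cont$ further isomorphism types, among them
  the free group of rank~$\cont$.  We also determine which permutation
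  groups occur for endomorphisms with a given image, and we answer the
  question of those authors on the number of $\scL$- and
  $\scR$-classes in a $\scD$-class.  The same class of groups is
  obtained for the countable universal directed graph, bipartite graph
  and partially ordered set.
\end{abstract}

\section{Introduction}

Every $\scD$-class of a monoid has a group attached to it, its
\Schutz\ group.  For a regular $\scD$-class this is a maximal subgroup
of the monoid, whereas for a non-regular one it is only a group of
translations.  We study these groups for the endomorphism monoid of
the \emph{countable universal graph}, or \emph{random graph},~$R$.

Bonato and Deli\'{c}~\cite{BonDel} identified the retracts of~$R$ as
the countable algebraically closed graphs, and Dolinka~\cite{Dolinka}
and Kubi\'{s}~\cite{Kubis} extended this description to other
Fra\"{\i}ss\'{e} limits.  Dolinka, Gray, McPhee, Mitchell and
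Quick~\cite{DGMMQ} proved that the automorphism group of any countable
graph is the group of $\cont$ regular $\scD$-classes and of $\cont$
non-regular $\scD$-classes of~$\End R$
\cite[Theorems~3.7 and~3.14]{DGMMQ}.  They did the same for the
countable universal directed graph~$D$ and bipartite graph~$B$.  The
maximal subgroups of~$\End(\mathbb{Q},\leq)$ were subsequently
described by McPhee, Mitchell and Quick~\cite{MMQ}.

The automorphism groups of countable graphs are, up to isomorphism,
the closed subgroups of~$\Sym\N$, and no other group can belong to a
regular $\scD$-class.  For non-regular $\scD$-classes the results
of~\cite{DGMMQ} give only a lower bound on the class of groups that
occur, and we know of no later improvement of it.  Here we find the
class exactly.  Recall that a subgroup of~$\Sym\N$ is \emph{analytic}
if, as a set, it is a continuous image of a Polish space.  Every Borel
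subgroup is analytic, as is every subgroup generated by a Borel set.

Let $\Omega$ be one of $R$, $D$, $B$ and the countable universal
homogeneous partially ordered set~$\PP$.  We prove the following.
\begin{itemize}
\item A group is isomorphic to a \Schutz\ group of~$\End\Omega$ if and
  only if it is isomorphic to an analytic subgroup of~$\Sym\N$.  Each
  such group occurs in $\cont$ non-regular $\scD$-classes, and for
  $R$, $D$ and~$B$ these classes may be chosen pairwise incomparable
  in the $\scJ$-order (Theorems~\ref{thm:R-groups},
  \ref{thm:D-groups}, \ref{thm:B-groups} and~\ref{thm:P-groups}).
\item For $R$ and~$D$, the image of an endomorphism, the subgraph
  induced on its vertices and the action of the \Schutz\ group on
  those vertices can be prescribed simultaneously.  The only
  constraints are that the image is algebraically closed and that the
  group is analytic and preserves both graphs
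  (Theorems~\ref{thm:R-types} and~\ref{thm:D-types}).
\item There are $\cont$ pairwise non-isomorphic \Schutz\ groups
  of~$\End\Omega$ that are not isomorphic, even as abstract groups, to
  the automorphism group of any countable structure
  (Proposition~\ref{prop:examples}, combined with the first item).  In
  particular, they are not maximal subgroups of~$\End\Omega$.
\end{itemize}

Two matters raised in the introduction of~\cite{DGMMQ} are settled
along the way, by short arguments that adapt constructions from that
paper.  It is asked there whether all $\scD$-classes of~$\End R$ have
$\cont$ $\scL$-classes and $\cont$ $\scR$-classes.  They do
(Theorem~\ref{thm:R-LR}), and we obtain the exact numbers for the
other three structures too.  The study of~$\End\PP$ is also proposed
there, and Theorem~\ref{thm:P-max} describes its maximal subgroups.

The main step is Lemma~\ref{lem:forest}, which presents any analytic
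permutation group as the set of permutations induced by the self-maps
of a countable labelled forest.  The forest is built from a free
monoid over a Polish alphabet.  The idea that monoids can encode
arbitrary analytic information is due to Louveau and
Rosendal~\cite{LouRos}, who represent analytic quasi-orders by maps
between trees and by actions of Polish monoids.  Making a topological
monoid act on a sequence of countable quotients is also how Bodirsky
and Schneider~\cite{BodSch} characterise the endomorphism monoids of
countable structures.

From the forest we obtain, for any countably infinite graph~$\Delta$
and any analytic subgroup~$G$ of~$\Aut\Delta$, a copy of~$\Delta$
in~$R$ such that the automorphisms extending to endomorphisms of~$R$
are precisely those in~$G$ (Theorem~\ref{thm:extension}).  This may be
compared with Henson's theorem~\cite{Henson} that $\Delta$ has a copy
all of whose automorphisms extend to automorphisms of~$R$, and with
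the result of Panagiotopoulos~\cite{Pan} that for a generic subgraph
only a meagre set of them do.  For bipartite graphs and partial orders
we place the forest in the fibres of the endomorphism instead.  In
those two cases we do not determine which groups go with a given
image, and we shall see that the answer for~$B$ must differ from that
for~$R$.

\section{Preliminaries}
\label{sec:prelims}

This section contains the notation, together with the arguments that
are common to all four structures.  Maps are written on the right and
composed from left to right, structures are non-empty, and
$\N=\{0,1,2,\dots\}$.

We follow the conventions of~\cite{DGMMQ}.  A \emph{directed graph} is
a set with an irreflexive binary relation, and it is a \emph{graph} if
the relation is symmetric.  A \emph{bipartite graph} is a graph with a
partition into two independent sets, recorded by the equivalence
relation of lying in the same part.  A \emph{poset} carries its
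reflexive order~$\leq$.  Homomorphisms preserve the given relations,
and we speak of vertices in all four cases.  The substructure induced
on a set~$X$ is written~$\langle X\rangle$.  If $f$ is an endomorphism
of a structure with vertex set~$V$, then $\im f$ is the structure
on~$Vf$ whose relations are the images of the original ones.  It may
have fewer edges than~$\langle Vf\rangle$.

Two vertices of a directed graph will be called \emph{adjacent} when
there are edges between them in both directions.  A graph or directed
graph is \emph{algebraically closed} if each finite set of vertices
has a common neighbour, that is, a vertex adjacent to all its members.
For a bipartite graph this is required only of finite subsets of a
part.  A poset is \emph{algebraically closed} if, whenever $A^{-}$
and~$A^{+}$ are finite (possibly empty) subsets with $A^{-}\leq A^{+}$
elementwise, some~$z$ satisfies $A^{-}\leq z\leq A^{+}$.

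Throughout this section we work within one of the four classes.  We
write $\Omega$ for the Fra\"{\i}ss\'{e} limit of its finite members
and $V$ for the vertex set of~$\Omega$.  Thus $\Omega$ is the unique
countable member of the class in which every one-point extension of a
finite induced substructure is realised \cite[Section~6.1]{Hodges}.
In particular, $\Omega$ is algebraically closed.  The next lemma is
standard (compare \cite{Dolinka,DGMMQ,Kubis}), and we include a proof
of the form that we use.

\begin{lemma}
  \label{lem:closure}
  Every countable structure~$\Gamma$ in the class is an induced
  substructure of a structure $\Gamma_{\infty}\cong\Omega$ with the
  following properties.
  \begin{enumerate}
  \item Every homomorphism from~$\Gamma$ to an algebraically closed
    structure extends to~$\Gamma_{\infty}$.  In the bipartite case we
    assume here that $\Gamma$ has an edge.
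  \item For the three classes of graphs, each vertex
    of\/~$\Gamma_{\infty}$ outside~$\Gamma$ has only finitely many
    neighbours in~$\Gamma$.
  \end{enumerate}
  Consequently, if\/ $\Gamma$ is algebraically closed, then there are
  homomorphisms $i\colon\Gamma\to\Omega$ and $r\colon\Omega\to\Gamma$
  with $ir=1$.
\end{lemma}

\begin{proof}
  Form a chain $\Gamma=\Gamma_{0}\subseteq\Gamma_{1}\subseteq\cdots$
  by adding one vertex~$z$ at a time, where $z$ realises a one-point
  extension of a finite induced substructure~$A$ of~$\Gamma_{n}$.  For
  the three classes of graphs, $z$ receives the prescribed edges to
  and from~$A$ and no others, and in the bipartite case it is placed
  in the prescribed part.  For posets, let $A^{-}$ and~$A^{+}$ consist
  of the elements of~$A$ that are to be below and above~$z$.  We put
  $y<z$ when $y\leq a$ for some $a\in A^{-}$, and $z<y$ when $a\leq y$
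  for some $a\in A^{+}$.  As $A^{-}<A^{+}$, this is a partial order
  inducing the old one on~$\Gamma_{n}$.  Only countably many one-point
  extensions arise, so we can arrange to treat all of them.  The
  union~$\Gamma_{\infty}$ is then isomorphic to~$\Omega$ and
  satisfies~(ii).

  For~(i), extend a homomorphism~$\phi$ along the chain.  For graphs
  and directed graphs, send $z$ to a common neighbour of~$A\phi$.  For
  posets, send it to an element between $A^{-}\phi$ and~$A^{+}\phi$.
  In the bipartite case, $\phi$ maps different parts to different
  parts because $\Gamma$ has an edge.  Take a non-empty finite subset
  of the part of~$\Gamma_{n}$ opposite to~$z$ that contains the
  neighbours of~$z$, and send $z$ to a common neighbour of its image.
  The last assertion follows by applying~(i) to the identity map
  of~$\Gamma$.
\end{proof}

We refer to Howie~\cite{Howie} for Green's relations.  Elements $f$
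and~$f'$ of a monoid~$M$ are $\scL$-related if $Mf=Mf'$ and
$\scR$-related if $fM=f'M$, while $\scH=\scL\cap\scR$ and
$\scD=\scL\circ\scR$.  We call them \emph{$\scJ$-incomparable} if
$f\notin Mf'M$ and $f'\notin MfM$.  This depends only on their
$\scD$-classes and forces those classes to be different.  The
element~$f$ is \emph{regular} if $f\in fMf$, and this too depends only
on its $\scD$-class.  The \emph{\Schutz\ group}~$\mathcal{S}_{H}$ of
an $\scH$-class~$H$ consists of the maps $\gamma_{t}\colon h\mapsto
ht$ on~$H$, where $t\in M$ and $Ht\subseteq H$.  Its isomorphism type
is constant on a $\scD$-class \cite[Theorem~2.25]{CP}.

We need the following facts from \cite[Lemma~2.3 and
Proposition~2.6]{DGMMQ}, where $f\in\End\Omega$ and $H=H_{f}$ is its
$\scH$-class.
\begin{itemize}
\item[(F1)] The set~$Vf$ is an invariant of the $\scL$-class of~$f$,
  the kernel of~$f$ is an invariant of its $\scR$-class, and the
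  isomorphism type of~$\langle Vf\rangle$ is an invariant of its
  $\scD$-class.
\item[(F2)] The rule $\gamma_{t}\mapsto t|_{Vf}$ is an injective
  homomorphism $\mathcal{S}_{H}\to\Aut\langle Vf\rangle\cap\Aut(\im
  f)$.
\item[(F3)] If $f$ is idempotent, then the maximal subgroup~$H$ is
  isomorphic to~$\Aut(\im f)$.
\end{itemize}

For a countable discrete set~$X$, both $X^{X}$ and its
subspace~$\Sym X$ are Polish in the topology of pointwise convergence,
and composition is continuous.  A subset of a Polish space~$Z$ is
\emph{analytic} if it is the projection of a closed subset of
$Z\times\N^{\N}$.  Borel sets are analytic, continuous images and
countable unions of analytic sets are analytic, and $\{0,1\}^{\N}$ has
analytic subsets that are not Borel \cite[Section~14]{Kechris}.

For $f\in\End\Omega$, define
\[
\Sigma(f)=\set{g\in\Sym(Vf)}{fg\in H_{f}}.
\]
A permutation of a subset of~$V$ \emph{extends} if it is the
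restriction of an endomorphism of~$\Omega$.  If $\chi$ is a
homomorphism with domain~$\Lambda$, then a permutation~$g$ of the
vertices of its image \emph{lifts along~$\chi$} if $h\chi=\chi g$ for
some $h\in\End\Lambda$.

\begin{prop}
  \label{prop:Sigma}
  Let $f\in\End\Omega$ and $X=Vf$.  Then
  \begin{enumerate}
  \item $\Sigma(f)$ is a subgroup of $\Aut\langle X\rangle\cap\Aut(\im
    f)$ isomorphic to the \Schutz\ group of~$H_{f}$;
  \item a permutation~$g$ of~$X$ lies in~$\Sigma(f)$ if and only if
    both $g$ and~$g^{-1}$ extend and both lift along~$f$;
  \item $\Sigma(f)$ is an analytic subgroup of\/~$\Sym X$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $H=H_{f}$.

  (i)~The image of the homomorphism in~(F2) is contained
  in~$\Sigma(f)$.  If $g\in\Sigma(f)$, then $fg=ft$ for some
  $t\in\End\Omega$.  Since $ft\in H$, Green's Lemma
  \cite[Section~2.2]{Howie} gives $Ht=H$.  Hence $g=t|_{X}$ lies in
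  that image.

  (ii)~If $g\in\Sigma(f)$, then $g$ extends because
  $fg\mathrel{\scR}f$ and lifts because $fg\mathrel{\scL}f$.  By~(i),
  the same applies to~$g^{-1}$.  Conversely, suppose that
  $t,t',h,h'\in\End\Omega$ satisfy
  \begin{equation}
    \label{eq:witness}
    ft=fg=hf,\qquad ft'=fg^{-1}=h'f.
  \end{equation}
  Then $(fg)t'=f$ and $h'(fg)=f$, so $fg\in H$.

  (iii)~The equations~\eqref{eq:witness} define a closed subset of the
  Polish space $\Sym X\times(\End\Omega)^{4}$, and $\Sigma(f)$ is its
  projection to the first factor.
\end{proof}

Part~(iii) is the easy half of our classification.  For the other half
we must control either the permutations that extend or those that
lift.  The following lemma prepares the second approach.  A
\emph{section} of $\chi\colon\Lambda\to Y$ is a homomorphism
$\sigma\colon Y\to\Lambda$ with $\sigma\chi=1$.

\begin{lemma}
  \label{lem:transfer}
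  Let $\chi\colon\Lambda\to Y$ be a homomorphism of countable
  algebraically closed structures that is surjective on vertices.
  Choose homomorphisms $i\colon\Lambda\to\Omega$,
  $r\colon\Omega\to\Lambda$, $j\colon Y\to\Omega$ and
  $s\colon\Omega\to Y$ with $ir=1$ and $js=1$, and put $f=r\chi j$.
  Then $j$ identifies $Y$ with~$\langle Vf\rangle$, and under this
  identification
  \[
  \Sigma(f)=\set{g\in\Aut Y}{\text{$g$ and $g^{-1}$ lift along $\chi$}}.
  \]
  If $\chi$ has no section, then $f$ is not regular.
\end{lemma}

\begin{proof}
  The map~$j$ is an embedding because $js=1$, and $r\chi$ is
  surjective.  So we may regard $Y$ as~$\langle Vf\rangle$, and then
  $\Sigma(f)\leq\Aut Y$.  Each $g\in\Aut Y$ extends, to~$sgj$.  If
  $hf=fg$, then $(ihr)\chi=\chi g$.  If $k\chi=\chi g$, then
  $(rki)f=fg$.  Hence lifting along~$f$ is equivalent to lifting
  along~$\chi$, and Proposition~\ref{prop:Sigma}(ii) gives the
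  formula.  Finally, suppose that $faf=f$.  Cancelling the
  surjection~$r\chi$ on the left and the injection~$j$ on the right
  leaves $(jar)\chi=1$, so $\chi$ has a section.
\end{proof}

We next count $\scL$- and $\scR$-classes.  The two auxiliary
structures in the proof come from \cite[Theorems~3.9
and~3.11]{DGMMQ}.  By doubling the vertices of~$\Omega$ itself, rather
than those of the image, we avoid any hypothesis on~$f$.

\begin{prop}
  \label{prop:count}
  Let $f\in\End\Omega$.
  \begin{enumerate}
  \item The number of $\scL$-classes in the $\scD$-class of~$f$ is
    $\cont$ if\/ $Vf$ is infinite and $\aleph_{0}$ if\/ $Vf$ is finite.
  \item Suppose that $uf\neq vf$ for some vertices $u$ and~$v$, which
    in the bipartite case lie in the same part.  Then the $\scD$-class
    of~$f$ contains $\cont$ $\scR$-classes.
  \end{enumerate}
\end{prop}

\begin{proof}
  Neither number can exceed~$\cont$, as $V$ is countable.

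  (i)~Let $\Omega^{\sharp}$ have vertex set $V\times\{0,1\}$, with
  projection~$\pi$ to~$V$.  For the three classes of graphs its
  relations are pulled back along~$\pi$, and it is clearly
  algebraically closed.  For posets, order it lexicographically and
  consider finite sets $A^{-}\leq A^{+}$.  If their projections are
  disjoint, then some $z\in V$ lies strictly between the projections
  and $(z,0)$ lies between $A^{-}$ and~$A^{+}$.  If the projections
  share an element, then the largest member of~$A^{-}$ over that
  element lies between $A^{-}$ and~$A^{+}$.  So in every case
  Lemma~\ref{lem:closure} provides $i\colon\Omega^{\sharp}\to\Omega$
  and $r\colon\Omega\to\Omega^{\sharp}$ with $ir=1$.

  Each function $b\colon V\to\{0,1\}$ gives a section
  $\sigma_{b}\colon v\mapsto(v,vb)$ of~$\pi$.  The endomorphism
  $f\sigma_{b}i$ is $\scR$-related to~$f$, since
  $(f\sigma_{b}i)(r\pi)=f$, and its image determines~$b|_{Vf}$.  If
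  $Vf$ is infinite, (F1) yields $\cont$ $\scL$-classes.

  If $Vf$ is finite, there are only countably many products~$ft$.
  Every $\scL$-class in the $\scD$-class of~$f$ contains one, so there
  are at most $\aleph_{0}$ of these classes.  Since $\Aut\Omega$ is
  transitive on~$V$, the elements~$f\alpha$ with $\alpha\in\Aut\Omega$
  have infinitely many different images, which gives the lower bound.

  (ii)~Obtain $\Gamma$ from~$\Omega$ by adding a countably infinite
  set~$Z$ of isolated vertices.  In the bipartite case put them in the
  part of $u$ and~$v$; for posets, isolated means incomparable with
  everything else.  Let $\iota\colon\Omega\to\Gamma_{\infty}$ be the
  inclusion and $\theta\colon\Omega\to\Gamma_{\infty}$ an isomorphism.
  For $A\subseteq Z$, the homomorphism $\Gamma\to\Omega$ that
  fixes~$\Omega$ pointwise, sends $A$ to~$u$ and sends $Z\setminus A$
  to~$v$ extends to some $\xi_{A}\colon\Gamma_{\infty}\to\Omega$.  Put
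  $f_{A}=\theta\xi_{A}f$.  Then $\iota\theta^{-1}f_{A}=f$, so
  $f_{A}\mathrel{\scL}f$.  An element $z\in Z$ lies in~$A$ exactly
  when $(z\theta^{-1},u\theta^{-1})\in\ker f_{A}$.  By~(F1), the
  $f_{A}$ lie in distinct $\scR$-classes.
\end{proof}

We come to the central construction.  Let $X$ be a countably infinite
set.  An \emph{$X$-forest} is a countable set~$T$, partitioned into
\emph{levels} $T_{1},T_{2},\dots$, together with a \emph{parent
map}~$p$ that sends each~$T_{n+1}$ into~$T_{n}$ and a \emph{labelling}
$\lambda\colon T\to X$.  We require that, for $c\in T_{n}$, the set
\[
X_{c}=\{c\lambda,\ cp\lambda,\ \dots,\ cp^{n-1}\lambda\}
\]
has exactly $n$ elements.  For $g\in\Sym X$, a \emph{$g$-map} of~$T$
is a map $\tau\colon T\to T$, not necessarily bijective, that sends
each level into itself and satisfies
\[
c\tau p=cp\tau\quad(c\in T\setminus T_{1}),\qquad
c\tau\lambda=c\lambda g\quad(c\in T).
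\]

\begin{lemma}
  \label{lem:forest}
  For each analytic subgroup~$G$ of\/~$\Sym X$ there is an
  $X$-forest~$T$ such that
  $G=\set{g\in\Sym X}{\text{$T$ has a $g$-map}}$.
\end{lemma}

\begin{proof}
  List $X$ without repetition as $x_{1},x_{2},\dots$.  The set~$G$ is
  analytic in~$X^{X}$, so it is the projection of a closed set
  $Q\subseteq X^{X}\times\N^{\N}$.  For $q=(g,\alpha)\in Q$, put
  $\bar{q}=g$ and let $q|n$ be the list consisting of
  $x_{1}g,\dots,x_{n}g$ and the first $n$ terms of~$\alpha$.  Let
  $Q^{\ast}$ be the free monoid on the alphabet~$Q$, with empty
  word~$\varepsilon$.  For $w=q_{1}\cdots q_{k}\in Q^{\ast}$ and
  $n\geq1$, define
  \[
  \bar{w}=\bar{q}_{1}\cdots\bar{q}_{k}\in G,\qquad
  w[n]=\bigl(n;\ (q_{1}|n,\dots,q_{k}|n);\
  (x_{1}\bar{w},\dots,x_{n}\bar{w})\bigr),
  \]
  where $\bar{\varepsilon}=1$.  The sets
  $T_{n}=\set{w[n]}{w\in Q^{\ast}}$ are countable and pairwise
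  disjoint.  The rules
  \[
  w[n+1]\,p=w[n],\qquad w[n]\,\lambda=x_{n}\bar{w}
  \]
  are well defined.  They make $T=\bigcup_{n}T_{n}$ an $X$-forest,
  because each~$\bar{w}$ is injective.

  Let $g\in G$ and choose $q\in Q$ with $\bar{q}=g$.  We obtain
  $(wq)[n]$ from~$w[n]$ by appending $q|n$ to the second entry and
  applying $g$ to each term of the third.  Hence $w[n]\mapsto(wq)[n]$
  is well defined, and it is a $g$-map.

  Conversely, let $\tau$ be a $g$-map for some $g\in\Sym X$, and
  choose words~$w_{n}$ with $\varepsilon[n]\,\tau=w_{n}[n]$.  As
  $\tau$ commutes with~$p$,
  \begin{equation}
    \label{eq:coherent}
    w_{m}[n]=w_{n}[n]\qquad\text{whenever $m\geq n$}.
  \end{equation}
  In particular, all the words~$w_{m}$ have the same length~$k$.
  Moreover, for $1\leq j\leq k$, equation~\eqref{eq:coherent} shows
  that the $j$th letters of the words~$w_{m}$ converge in
  $X^{X}\times\N^{\N}$.  Their limit~$q_{j}$ belongs to~$Q$, since $Q$
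  is closed.  Put $w=q_{1}\cdots q_{k}$.  By continuity of
  composition, $\bar{w}_{m}\to\bar{w}$.  On the other hand, for all
  $m\geq n$,
  \[
  x_{n}\bar{w}_{m}=w_{m}[n]\,\lambda=\varepsilon[n]\,\tau\lambda
  =\varepsilon[n]\,\lambda g=x_{n}g.
  \]
  Thus $\bar{w}_{m}\to g$, and so $g=\bar{w}\in G$.
\end{proof}

To see that analytic groups form a strictly larger class than closed
ones, we use Dudley's theorem~\cite{Dudley}: every homomorphism from a
Polish group to a discrete free group is continuous.  The consequence
that an uncountable free group is not the automorphism group of a
countable structure is well known; see also Shelah~\cite{Shelah}.

\begin{prop}
  \label{prop:examples}
  \begin{enumerate}
  \item There is a continuous injection $\alpha\mapsto g_{\alpha}$
    from $\{0,1\}^{\N}$ to~$\Sym\N$ whose image freely generates a
    free group.  If $Z\subseteq\{0,1\}^{\N}$ is analytic, then so is
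    the group~$G_{Z}$ generated by $\set{g_{\alpha}}{\alpha\in Z}$.
  \item There are $\cont$ pairwise non-isomorphic analytic subgroups
    of\/~$\Sym\N$, one of them free of rank~$\cont$, none of which is
    isomorphic to the automorphism group of a countable structure.
  \end{enumerate}
\end{prop}

\begin{proof}
  (i)~Identify $\N$ with the disjoint union of the free groups on the
  sets $\{0,1\}^{n}$ for $n\geq1$.  Let $g_{\alpha}$ act on the $n$th
  group as right multiplication by the generator given by the first
  $n$ terms of~$\alpha$.  This depends continuously on~$\alpha$.
  Finitely many distinct sequences have distinct initial segments of
  some length, so no non-empty reduced word in the~$g_{\alpha}$ is
  trivial.  The group~$G_{Z}$ is a countable union of continuous
  images of finite powers of~$Z$, and hence is analytic.

  (ii)~Let $G$ be generated by all the~$g_{\alpha}$.  Given a set of
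  primes, let $C$ be the direct sum of the cyclic groups of those
  orders.  With $C$ acting regularly on itself, $G\times C$ is an
  analytic group of permutations of the disjoint union of $\N$
  and~$C$.  Its elements of finite order form a copy of~$C$, so
  different sets of primes give non-isomorphic groups.  If $G\times C$
  had a Polish group topology, its projection onto the uncountable
  discrete group~$G$ would be continuous by Dudley's theorem,
  contradicting separability.  Automorphism groups of countable
  structures are Polish, and the result follows.
\end{proof}

Finally, we fix a family~$\mathcal{A}$ of $\cont$ infinite sets of
positive integers, no one of which contains another.  For instance,
take the sets that contain exactly one of $2m-1$ and~$2m$ for every
$m\geq1$.

\section{Graphs}
\label{sec:graph}

In this section $\Omega=R$.  For a set~$Z$ of vertices of~$R$, let
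$N(Z)$ denote the set of its common neighbours.  Every
endomorphism~$t$ satisfies $N(Z)t\subseteq N(Zt)$ and is injective on
each clique.  We shall represent the nodes of a forest by cliques, and
these two observations will force endomorphisms to respect its levels.

\begin{thm}
  \label{thm:extension}
  Let $\Delta$ be a graph on a countably infinite set~$X$, let $G$ be
  an analytic subgroup of\/~$\Aut\Delta$, and let $U$ be a countable
  triangle-free graph.  Then $\Delta$ can be embedded in~$R$ as an
  induced subgraph in such a way that
  \begin{enumerate}
  \item a permutation of~$X$ extends to an endomorphism of~$R$ if and
    only if it belongs to~$G$;
  \item $\langle N(X)\rangle\cong U$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $T$ be the $X$-forest that Lemma~\ref{lem:forest} provides
  for~$G$.  For $c\in T_{n}$, let $K_{c}$ be the complete graph on
  $\{c\}\times\{1,\dots,4^{n}\}$.  Form a graph~$\Lambda$ from the
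  disjoint union of $\Delta$, $U$ and all the~$K_{c}$ by adding every
  edge
  \begin{itemize}
  \item between $U$ and~$X$;
  \item between $K_{c}$ and $X\setminus X_{c}$, for each $c\in T$;
  \item between $K_{c}$ and~$K_{cp}$, for each $c\in T\setminus T_{1}$.
  \end{itemize}
  Identify $R$ with~$\Lambda_{\infty}$.  A vertex outside~$\Lambda$
  has only finitely many neighbours in~$X$, and no vertex is adjacent
  to itself.  Hence, for every finite $Z\subseteq X$,
  \begin{equation}
    \label{eq:nbhd}
    N(X\setminus Z)\subseteq Z\cup U\cup
    \bigcup_{d\in T,\ X_{d}\subseteq Z}K_{d}.
  \end{equation}
  Taking $Z=\emptyset$ shows that $N(X)$ is the vertex set of~$U$,
  which proves~(ii).

  Suppose that $g\in G$ and let $\tau$ be a $g$-map.  Then
  $X_{c\tau}=X_{c}g$, and hence $X\setminus X_{c\tau}=(X\setminus
  X_{c})g$, for all $c\in T$.  So the map that acts as~$g$ on~$X$,
  fixes $U$ pointwise and sends $(c,k)$ to~$(c\tau,k)$ is an
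  endomorphism of~$\Lambda$.  It extends to an endomorphism of~$R$ by
  Lemma~\ref{lem:closure}(i).

  Conversely, suppose that $t\in\End R$ restricts to a permutation~$g$
  of~$X$.  We construct a $g$-map.  Let $c\in T_{n}$.  Then $K_{c}t$
  is a clique with $4^{n}$ vertices contained in $N(X\setminus Z)$,
  where $Z=X_{c}g$ has $n$~elements.  Every node~$d$ that appears
  in~\eqref{eq:nbhd} for this~$Z$ has level at most~$n$.  A clique has
  at most two vertices in~$U$, and it meets $K_{d}$ for at most one
  node~$d$ of each level.  If $K_{c}t$ met no~$K_{d}$ with $d\in
  T_{n}$, its size would therefore be at most
  \[
  n+2+\sum_{m=1}^{n-1}4^{m}=n+2+\frac{4^{n}-4}{3}<4^{n}.
  \]
  So there is exactly one $d\in T_{n}$ such that $K_{c}t$
  meets~$K_{d}$, and we define $c\tau=d$.  By~\eqref{eq:nbhd} we have
  $X_{d}\subseteq Z$.  Both sets have $n$ elements, so
  \begin{equation}
    \label{eq:labels}
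    X_{c\tau}=X_{c}g.
  \end{equation}

  Now let $c\in T_{n+1}$.  Choose $a\in K_{c}$ and $b\in K_{cp}$ with
  $at\in K_{c\tau}$ and $bt\in K_{cp\tau}$.  The vertices $a$ and~$b$
  are adjacent, so $at$ and~$bt$ are too.  Since $c\tau\in T_{n+1}$
  and $cp\tau\in T_{n}$, this forces $c\tau p=cp\tau$.
  Using~\eqref{eq:labels}, we deduce that
  \[
  \{c\tau\lambda\}=X_{c\tau}\setminus X_{c\tau p}
  =(X_{c}\setminus X_{cp})g=\{c\lambda g\}.
  \]
  For $c\in T_{1}$, the equality $c\tau\lambda=c\lambda g$
  is~\eqref{eq:labels} itself.  Thus $\tau$ is a $g$-map, and so $g\in
  G$.
\end{proof}

The theorem would be false with automorphisms of~$R$ in place of
endomorphisms.  The permutations of~$X$ that extend to automorphisms
form a homomorphic image of a Polish group, namely the setwise
stabiliser of~$X$, so by Dudley's theorem they cannot form an
uncountable free group.

The graph~$U$ will serve to separate $\scJ$-classes.  We use the
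familiar antichain obtained from the theorem of Erd\H{o}s~\cite{Erdos}
that there are finite graphs whose girth and chromatic number are both
arbitrarily large.

\begin{lemma}
  \label{lem:antichain}
  There are countable triangle-free graphs~$U_{A}$, for
  $A\in\mathcal{A}$, such that there is no homomorphism $U_{A}\to
  U_{A'}$ when $A\neq A'$.
\end{lemma}

\begin{proof}
  Let $\Theta_{1}$ be a $5$-cycle and choose finite connected
  graphs~$\Theta_{m+1}$ whose girth and chromatic number exceed the
  number of vertices of~$\Theta_{m}$.  Let $m<n$.  Comparing chromatic
  numbers shows that there is no homomorphism
  $\Theta_{n}\to\Theta_{m}$.  There is none from $\Theta_{m}$
  to~$\Theta_{n}$ either, since its image would contain no cycle and
  so would be $2$-colourable.  Let $U_{A}$ be the disjoint union of
  the~$\Theta_{m}$ with $m\in A$.  A homomorphism $U_{A}\to U_{A'}$
  can then exist only if $A\subseteq A'$.
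\end{proof}

Let $\Gamma$ and~$\Delta$ be graphs with the same vertex set~$X$ and
let $G\leq\Sym X$.  We say that an endomorphism~$f$ has \emph{type}
$(\Gamma,\Delta,G)$ if some bijection $Vf\to X$ carries $\im f$
to~$\Gamma$, $\langle Vf\rangle$ to~$\Delta$ and $\Sigma(f)$ to~$G$.
Our main theorem for graphs lists all the types that occur.

\begin{thm}
  \label{thm:R-types}
  Let $\Gamma=(X,F)$ and $\Delta=(X,E)$ be countable graphs and let
  $G\leq\Sym X$.  The following are equivalent:
  \begin{enumerate}
  \item some endomorphism of~$R$ has type $(\Gamma,\Delta,G)$;
  \item $\Gamma$ is algebraically closed, $F\subseteq E$, and $G$ is
    an analytic subgroup of $\Aut\Gamma\cap\Aut\Delta$;
  \item there are $\cont$ pairwise $\scJ$-incomparable non-regular
    endomorphisms of~$R$ of type $(\Gamma,\Delta,G)$.
  \end{enumerate}
  If\/ $\Gamma\cong R$, the endomorphisms in~{\normalfont(iii)} may be
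  taken to be injective.
\end{thm}

\begin{proof}
  Clearly (iii) implies~(i).  If $f\in\End R$, any finite subset
  of~$Vf$ is the image of a finite subset of~$V$, and a common
  neighbour of the latter is sent to a common neighbour in~$\im f$ of
  the former.  So $\im f$ is algebraically closed.  Together with
  Proposition~\ref{prop:Sigma}, this shows that (i) implies~(ii).

  Assume~(ii).  The set~$X$ is infinite, as otherwise it would have a
  common neighbour in~$\Gamma$.  Choose $i\colon\Gamma\to R$ and
  $r\colon R\to\Gamma$ with $ir=1$, taking them to be isomorphisms if
  $\Gamma\cong R$.  For $A\in\mathcal{A}$, let $j_{A}\colon\Delta\to
  R$ be the embedding given by Theorem~\ref{thm:extension} for $G$
  and~$U_{A}$.  Since $F\subseteq E$, it is also a homomorphism
  from~$\Gamma$, so $f_{A}=rj_{A}$ is an endomorphism of~$R$.  It is
  injective when $r$ is.

  Fix~$A$ and identify $X$ with $Vf_{A}$ by means of~$j_{A}$.  Then
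  $\langle Vf_{A}\rangle=\Delta$.  Also $\im f_{A}=\Gamma$, because
  $ir=1$ makes $r$ surjective on edges.  Each $g\in\Aut\Gamma$ lifts
  along~$f_{A}$, as $(rgi)f_{A}=f_{A}g$, while the permutations of~$X$
  that extend are exactly the elements of~$G$.  By
  Proposition~\ref{prop:Sigma}(ii), $\Sigma(f_{A})=G$.

  If $f_{A}af_{A}=f_{A}$ for some $a\in\End R$, then $af_{A}$ maps $V$
  into~$X$ and fixes $X$ pointwise.  It therefore maps the non-empty
  set~$N(X)$ into $X\cap N(X)=\emptyset$, which is absurd.  So $f_{A}$
  is not regular.

  Finally, suppose that $f_{A}=af_{A'}b$ with $a,b\in\End R$.  Then
  $Vf_{A}\subseteq Vf_{A'}b$, whence
  \[
  N(Vf_{A'})b\subseteq N(Vf_{A'}b)\subseteq N(Vf_{A}).
  \]
  Thus $b$ induces a homomorphism $U_{A'}\to U_{A}$, and $A=A'$ by
  Lemma~\ref{lem:antichain}.
\end{proof}

\begin{thm}
  \label{thm:R-groups}
  A group is isomorphic to a \Schutz\ group of\/~$\End R$ if and only
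  if it is isomorphic to an analytic subgroup of\/~$\Sym\N$.  Each
  such group is the \Schutz\ group of $\cont$ pairwise
  $\scJ$-incomparable non-regular $\scD$-classes, each of which
  contains an embedding $R\to R$.
\end{thm}

\begin{proof}
  Necessity is Proposition~\ref{prop:Sigma}.  For the rest, recall the
  usual embedding of $\Sym\N$ in~$\Aut R$ (compare \cite{Henson} and
  \cite[Lemma~3.5(iii)]{DGMMQ}).  Start with the edgeless graph
  on~$\N$ and, in each of countably many rounds, add one vertex for
  each finite set of existing vertices, joined to just that set.  The
  union is a copy of~$R$.  A permutation of~$\N$ extends round by
  round through its action on finite sets, and this gives an injective
  homomorphism $\Sym\N\to\Aut R$.  It is continuous, since the image
  of each vertex depends on only finitely many values of the
  permutation.  Every analytic subgroup of~$\Sym\N$ is therefore
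  isomorphic to an analytic subgroup~$G$ of~$\Aut R$.  Now apply
  Theorem~\ref{thm:R-types} to $(R,R,G)$, noting that an injective
  endomorphism of this type is an embedding.
\end{proof}

The automorphism group of a countable graph is closed, so
\cite[Theorem~3.14]{DGMMQ} is a special case.  The following
consequences have no counterpart among regular $\scD$-classes.

\begin{cor}
  \label{cor:new}
  \begin{enumerate}
  \item There are $\cont$ pairwise non-isomorphic \Schutz\ groups
    of\/~$\End R$, including the free group of rank~$\cont$, that are
    not isomorphic to any maximal subgroup of\/~$\End R$.
  \item Some $\scH$-class of\/~$\End R$ is not a Borel subset
    of\/~$\End R$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Part~(i) follows from Theorem~\ref{thm:R-groups},
  Proposition~\ref{prop:examples}(ii) and~(F3).  For~(ii), take an
  analytic set $Z\subseteq\{0,1\}^{\N}$ that is not Borel, and use the
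  notation of Proposition~\ref{prop:examples}(i).  Let $K$ be the
  complete graph on~$\N$ and let $f$ have type $(K,K,G_{Z})$.
  Identifying $Vf$ with~$\N$, we obtain a continuous map
  $\alpha\mapsto fg_{\alpha}$ from $\{0,1\}^{\N}$ to~$\End R$.  By
  freeness, $g_{\alpha}\in G_{Z}$ if and only if $\alpha\in Z$.  So
  the preimage of~$H_{f}$ under this map is~$Z$, and $H_{f}$ is not
  Borel.
\end{proof}

Every endomorphism of~$R$ has infinite image.
Proposition~\ref{prop:count} therefore answers the question
from~\cite{DGMMQ} mentioned in the Introduction.

\begin{thm}
  \label{thm:R-LR}
  Every $\scD$-class of\/~$\End R$, whether regular or not, contains
  exactly $\cont$ $\scL$-classes and $\cont$ $\scR$-classes. \qed
\end{thm}

\section{Directed graphs}
\label{sec:directed}

Now let $\Omega=D$.  We regard a graph as a directed graph with edges
in both directions.  Cliques and the sets~$N(Z)$ refer to adjacency in
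the sense of Section~\ref{sec:prelims}, which is a symmetric
irreflexive relation preserved by homomorphisms.  The type of an
endomorphism is defined as before.

\begin{thm}
  \label{thm:D-types}
  Let $\Gamma=(X,F)$ and $\Delta=(X,E)$ be countable directed graphs
  and let $G\leq\Sym X$.  Some endomorphism of~$D$ has type
  $(\Gamma,\Delta,G)$ if and only if\/ $\Gamma$ is algebraically
  closed, $F\subseteq E$, and $G$ is an analytic subgroup of
  $\Aut\Gamma\cap\Aut\Delta$.  In that case there are $\cont$ pairwise
  $\scJ$-incomparable non-regular endomorphisms of this type, and they
  may be taken to be injective if\/ $\Gamma\cong D$.
\end{thm}

\begin{proof}
  We first check Theorem~\ref{thm:extension} for a directed
  graph~$\Delta$ and an undirected triangle-free graph~$U$.  Define
  $\Lambda$ as in its proof, keeping the edges of~$\Delta$ as they are
  and inserting all other edges in both directions.  Identify $D$
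  with~$\Lambda_{\infty}$.  For $g\in G$, the map built from $g$ and a
  $g$-map is still an endomorphism of~$\Lambda$: the only edges that
  may lack a reverse lie in~$\Delta$, and $g$ preserves them.
  Lemma~\ref{lem:closure}(ii) again gives~\eqref{eq:nbhd}.  The
  construction of a $g$-map from an endomorphism~$t$ uses
  only~\eqref{eq:nbhd}, the adjacencies outside~$\Delta$ and the fact
  that $t$ preserves adjacency, so it is unchanged.

  The proof of Theorem~\ref{thm:R-types} now applies with $D$ in place
  of~$R$.  Its other ingredients are Lemma~\ref{lem:closure} and
  Proposition~\ref{prop:Sigma}, which cover directed graphs, and the
  same graphs~$U_{A}$.
\end{proof}

\begin{thm}
  \label{thm:D-groups}
  A group is isomorphic to a \Schutz\ group of\/~$\End D$ if and only
  if it is isomorphic to an analytic subgroup of\/~$\Sym\N$.  Each
  such group is the \Schutz\ group of $\cont$ pairwise
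  $\scJ$-incomparable non-regular $\scD$-classes, each of which
  contains an embedding $D\to D$.
\end{thm}

\begin{proof}
  In the construction used for Theorem~\ref{thm:R-groups}, add one
  vertex for each ordered pair of finite sets, with edges to the
  members of the first set and from those of the second.  This gives a
  continuous injective homomorphism $\Sym\N\to\Aut D$.  The result
  follows from Proposition~\ref{prop:Sigma} and
  Theorem~\ref{thm:D-types} with $\Gamma=\Delta=D$.
\end{proof}

Endomorphisms of~$D$ also have infinite image, so
Proposition~\ref{prop:count} gives the following.

\begin{thm}
  Every $\scD$-class of\/~$\End D$ contains exactly $\cont$
  $\scL$-classes and $\cont$ $\scR$-classes. \qed
\end{thm}

\section{Bipartite graphs}
\label{sec:bipartite}

Let $\Omega=B$.  Large cliques are no longer available, and the
analogue of Theorem~\ref{thm:R-types} is in fact false.  If the image
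of $f\in\End B$ is a single edge, then $f^{3}=f$, and $H_{f}$ is a
group of order~$2$ by~(F3).  So the trivial group does not occur with
this image.  We shall choose the image ourselves and apply
Lemma~\ref{lem:transfer}.

We borrow the trees~$L_{S}$ of~\cite{DGMMQ}.  For
$S\subseteq\{2,3,\dots\}$, the tree~$L_{S}$ consists of a path
$\ell_{0},\ell_{1},\ell_{2},\dots$ with one extra leaf attached
to~$\ell_{n}$ for each $n\in S$.  By \cite[Lemma~3.3]{DGMMQ}, $L_{S}$
has no non-trivial automorphism, and there is an injective
homomorphism $L_{S}\to L_{S'}$ only if $S+k\subseteq S'$ for some
$k\geq0$.  For $A\in\mathcal{A}$, write $L(A)$ for~$L_{S}$ with
$S=\set{2^{n}}{n\in A}$.  If $k>0$, then $2^{n}+k$ is not a power
of~$2$ once $2^{n}>k$.  The members of~$\mathcal{A}$ are infinite and
none contains another, so
\begin{equation}
  \label{eq:trees}
  \text{there is no injective homomorphism $L(A)\to L(A')$ when
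    $A\neq A'$.}
\end{equation}

Fix a countably infinite set~$X$, an analytic group $G\leq\Sym X$ and
an $X$-forest~$T$ as in Lemma~\ref{lem:forest}.  For
$A\in\mathcal{A}$, we define a bipartite graph $Y=Y_{A}$ whose vertex
set is the disjoint union of $X$ and the vertex set of~$L(A)$.  Its
parts are those of the tree, with $X$ added to the part
containing~$\ell_{0}$.  Two vertices in opposite parts are adjacent
in~$Y$ unless they are adjacent vertices of~$L(A)$.  An automorphism
of~$Y$ preserves these missing edges and so fixes $L(A)$ pointwise.
We may thus identify $\Aut Y$ with~$\Sym X$.

Put $z_{m}=\ell_{3m}$ for $m\geq1$, and let $W$ be the set of all
other vertices of~$L(A)$.  In~$Y$, each~$z_{m}$ is adjacent
to~$z_{m+1}$, and for odd~$m$ it is adjacent to every vertex of~$X$.
We now define a bipartite graph $\Lambda=\Lambda_{A}$ and a map
$\chi=\chi_{A}\colon\Lambda\to Y$, saying that a vertex~$a$ \emph{lies
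over}~$a\chi$.  The vertices of~$\Lambda$ are
\begin{itemize}
\item the elements of $X\cup W$, each lying over itself;
\item two vertices $c$ and~$c'$ for each $c\in T_{n}$, lying over
  $z_{2n-1}$ and~$z_{2n}$ respectively;
\item a vertex $[u,v]$, lying over~$u$, for each ordered pair of
  adjacent vertices $u,v$ of~$Y$.
\end{itemize}
The parts of~$\Lambda$ are the preimages of the parts of~$Y$.  We join
\begin{itemize}
\item each $c\in T$ to~$c'$, to~$c\lambda$ and, if $c\notin T_{1}$,
  to~$(cp)'$;
\item each $[u,v]$ to~$[v,u]$;
\item each $w\in W$ to every vertex that lies over a neighbour of~$w$
  in~$Y$.
\end{itemize}
Then $\chi$ is a homomorphism, and the vertices~$[u,v]$ make it
surjective on both vertices and edges.

\begin{lemma}
  \label{lem:fibres}
  \begin{enumerate}
  \item The bipartite graphs $\Lambda$ and~$Y$ are algebraically
    closed.
  \item An element of $\Aut Y=\Sym X$ lifts along~$\chi$ if and only
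    if it belongs to~$G$.
  \item The homomorphism~$\chi$ has no section.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~The tree~$L(A)$ is locally finite and $W$ meets each part in an
  infinite set.  So each finite subset of a part of~$Y$ has a common
  neighbour in~$W$.  By the third family of edges, the same is true
  in~$\Lambda$.

  (ii)~Let $g\in G$ and let $\tau$ be a $g$-map.  Define $h$ to act
  as~$g$ on~$X$, to fix $W$ pointwise, and to satisfy
  \[
  ch=c\tau,\qquad c'h=(c\tau)',\qquad [u,v]h=[ug,vg].
  \]
  Then $h\chi=\chi g$.  The first family of edges is preserved because
  $\tau$ is a $g$-map, and the other two because $g$ is an
  automorphism of~$Y$ fixing $W$ pointwise.  So $g$ lifts.

  Conversely, suppose that $h\in\End\Lambda$ and $h\chi=\chi g$ with
  $g\in\Sym X$.  Let $c\in T_{n}$.  Then $ch$ lies over~$z_{2n-1}$, so
  it either belongs to~$T_{n}$ or has the form $[z_{2n-1},v]$.  It has
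  the neighbours $c'h$ and~$(c\lambda)h$, which lie over $z_{2n}$
  and~$c\lambda g$ and so are distinct and outside~$W$.  But $[u,v]$
  has only one neighbour outside~$W$.  Hence $ch\in T_{n}$, and
  $\tau=h|_{T}$ sends each level into itself.

  The neighbours of $d\in T_{n}$ outside~$W$ are $d'$, $d\lambda$ and,
  if $n>1$, $(dp)'$.  They lie over $z_{2n}$, $d\lambda$
  and~$z_{2n-2}$ respectively.  Taking $d=c\tau$ and comparing fibres,
  we find that
  \[
  c'h=(c\tau)',\qquad c\tau\lambda=c\lambda g,\qquad
  (cp)'h=(c\tau p)'\quad\text{if $n>1$}.
  \]
  The first equation, applied to~$cp$, turns the third into
  $cp\tau=c\tau p$.  So $\tau$ is a $g$-map and $g\in G$.

  (iii)~A section would send $z_{1}$ to a vertex with a neighbour over
  each element of~$X$.  However, a vertex over~$z_{1}$ has at most two
  neighbours outside~$W$.
\end{proof}

\begin{thm}
  \label{thm:B-groups}
  A group is isomorphic to a \Schutz\ group of\/~$\End B$ if and only
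  if it is isomorphic to an analytic subgroup of\/~$\Sym\N$.  Each
  such group is the \Schutz\ group of $\cont$ pairwise
  $\scJ$-incomparable non-regular $\scD$-classes.
\end{thm}

\begin{proof}
  Necessity follows from Proposition~\ref{prop:Sigma}, on adding fixed
  points if the image is finite.  Given an analytic group $G\leq\Sym
  X$ and $A\in\mathcal{A}$, apply Lemma~\ref{lem:transfer}
  to~$\chi_{A}$, and attach a subscript~$A$ to each map that appears
  there.  By Lemma~\ref{lem:fibres}, the endomorphism
  $f_{A}=r_{A}\chi_{A}j_{A}$ is not regular and $\Sigma(f_{A})\cong
  G$.

  Suppose that $f_{A}=af_{A'}b$ with $a,b\in\End B$.  Multiplying on
  the right by~$s_{A}$ gives
  \[
  r_{A}\chi_{A}=(ar_{A'}\chi_{A'})\beta,\qquad\text{where }
  \beta=j_{A'}bs_{A}\colon Y_{A'}\to Y_{A}.
  \]
  So the homomorphism~$\beta$ is surjective on vertices.  Choose a
  preimage under~$\beta$ of each vertex of~$L(A)$.  Adjacent vertices
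  of~$L(A)$ lie in opposite parts of~$Y_{A}$ and are not adjacent
  there.  Their preimages have the same two properties in~$Y_{A'}$ and
  are therefore adjacent vertices of~$L(A')$.  We have found an
  injective homomorphism $L(A)\to L(A')$, so $A=A'$
  by~\eqref{eq:trees}.
\end{proof}

The numbers found for regular $\scD$-classes in
\cite[Theorem~5.9]{DGMMQ} also turn out to be correct in general.

\begin{thm}
  Let $f\in\End B$.  The $\scD$-class of~$f$ contains $\cont$
  $\scL$-classes if\/ $Vf$ is infinite, and $\aleph_{0}$ otherwise.
  It contains $\cont$ $\scR$-classes if $|Vf|>2$, and just one
  otherwise.
\end{thm}

\begin{proof}
  If $|Vf|>2$, then $f$ is non-constant on some part.  So
  Proposition~\ref{prop:count} gives everything except the last
  assertion.  In that case, by~(F1), each member of the $\scD$-class
  collapses the two parts to the two ends of an edge.  By homogeneity,
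  any two such maps differ by right multiplication by an automorphism
  of~$B$, and so are $\scR$-related.
\end{proof}

\section{Partially ordered sets}
\label{sec:posets}

Finally, let $\Omega=\PP$.  We pass from graphs to posets by the
classical incidence construction.  For a graph~$\Gamma$, let
$I(\Gamma)$ consist of the vertices and the unordered edges
of~$\Gamma$, with each edge placed above its two ends, together with a
new least element~$0$ and a new greatest element~$1$.  Two distinct
edges share at most one vertex, so $I(\Gamma)$ is a bounded lattice.
It is algebraically closed, since the join of~$A^{-}$ lies between
$A^{-}$ and~$A^{+}$ whenever $A^{-}\leq A^{+}$.

A graph homomorphism~$\psi$ induces an order-preserving map~$I(\psi)$
that preserves $0$ and~$1$ and sends vertices to vertices and edges to
edges.  This construction respects composition.  The vertices
of~$\Gamma$ are the atoms of~$I(\Gamma)$, so the isomorphisms
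$I(\Gamma)\to I(\Delta)$ are exactly the maps induced by isomorphisms
$\Gamma\to\Delta$.  The maximal subgroups of~$\End\PP$ can now be read
off from the results of~\cite{DGMMQ}.

\begin{thm}
  \label{thm:P-max}
  The maximal subgroups of\/~$\End\PP$ are, up to isomorphism, the
  automorphism groups of countable graphs.  Each of these groups
  occurs in $\cont$ regular $\scD$-classes.
\end{thm}

\begin{proof}
  By~(F3), a maximal subgroup is isomorphic to the automorphism group
  of a countable poset, and hence to that of the directed graph given
  by its strict order.  Every countable directed graph has the same
  automorphism group as some countable graph
  \cite[Proposition~4.2]{DGMMQ}.

  Conversely, given a countable graph~$\Gamma$, there are $\cont$
  pairwise non-isomorphic countable graphs~$\Delta$ with
  $\Aut\Delta\cong\Aut\Gamma$ \cite[Theorem~3.4]{DGMMQ}.  For each of
  them, Lemma~\ref{lem:closure} gives an idempotent $ri\in\End\PP$
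  whose image is an induced copy of~$I(\Delta)$.  These idempotents
  lie in distinct $\scD$-classes by~(F1), and their $\scH$-classes are
  isomorphic to~$\Aut\Gamma$ by~(F3).
\end{proof}

For the non-regular classes, we need to know that passing to posets
creates no new lifts or sections.

\begin{lemma}
  \label{lem:incidence}
  Let $\chi\colon\Lambda\to Y$ and $\psi\colon\Gamma\to Y$ be graph
  homomorphisms.  There is an order-preserving map $k\colon
  I(\Gamma)\to I(\Lambda)$ with $kI(\chi)=I(\psi)$ if and only if
  there is a graph homomorphism $h\colon\Gamma\to\Lambda$ with
  $h\chi=\psi$.
\end{lemma}

\begin{proof}
  Given~$h$, take $k=I(h)$.  Conversely, the equation
  $kI(\chi)=I(\psi)$ forces $k$ to send vertices to vertices and edges
  to edges.  Let $h$ be its restriction to the vertices, so that
  $h\chi=\psi$.  If $e=\{u,v\}$ is an edge of~$\Gamma$, then $uh$
  and~$vh$ lie below the edge~$ek$.  They are distinct because
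  $u\psi\neq v\psi$, and so they are adjacent.
\end{proof}

\begin{thm}
  \label{thm:P-groups}
  A group is isomorphic to a \Schutz\ group of\/~$\End\PP$ if and only
  if it is isomorphic to an analytic subgroup of\/~$\Sym\N$.  Each
  such group is the \Schutz\ group of $\cont$ non-regular
  $\scD$-classes.
\end{thm}

\begin{proof}
  Necessity again follows from Proposition~\ref{prop:Sigma}.  Given an
  analytic group $G\leq\Sym X$, take the homomorphisms
  $\chi_{A}\colon\Lambda_{A}\to Y_{A}$ of Section~\ref{sec:bipartite}
  and forget the partitions.  Each~$Y_{A}$ is connected, so its edges
  determine its partition.  Hence its automorphism group as a graph is
  still~$\Sym X$, and by~\eqref{eq:trees} the graphs~$Y_{A}$ are
  pairwise non-isomorphic.  The parts of~$\Lambda_{A}$ are preimages
  of those of~$Y_{A}$, so lifts and sections preserve the partitions
  automatically.  Parts (ii) and~(iii) of Lemma~\ref{lem:fibres}
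  therefore remain true for graph homomorphisms.

  The map~$I(\chi_{A})$ is surjective, since $\chi_{A}$ is surjective
  on vertices and edges.  By Lemma~\ref{lem:incidence} with
  $\psi=\chi_{A}g$, an automorphism $I(g)$ of~$I(Y_{A})$ lifts
  along~$I(\chi_{A})$ if and only if $g\in G$.  By the same lemma with
  $\psi$ the identity of~$Y_{A}$, the map~$I(\chi_{A})$ has no
  section.  Lemma~\ref{lem:transfer} now produces a non-regular
  $f_{A}\in\End\PP$ with $\Sigma(f_{A})\cong G$ and $\langle
  Vf_{A}\rangle\cong I(Y_{A})$.  By~(F1), different members
  of~$\mathcal{A}$ give different $\scD$-classes.
\end{proof}

The constant maps form a $\scD$-class of~$\End\PP$ that is a single
$\scR$-class.  All remaining cases of the following are covered by
Proposition~\ref{prop:count}.

\begin{thm}
  Let $f\in\End\PP$.  The $\scD$-class of~$f$ contains $\cont$
  $\scL$-classes if\/ $Vf$ is infinite, and $\aleph_{0}$ otherwise.
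  It contains $\cont$ $\scR$-classes unless $f$ is constant, in which
  case it contains just one. \qed
\end{thm}

\end{document}
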